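\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hb}{\mathrm{H}_b}
\newcommand{\ssep}{\mathfrak{X}^{\mathrm{ssep}}}
\newcommand{\full}[1]{[\![#1]\!]}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Boundedly acyclic groups of commutator width one]{Embedding groups into boundedly acyclic groups of commutator width one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two theorems about the topological full group of a purely infinite minimal groupoid on the Cantor set. First, every element of the derived subgroup that moves a point is a single commutator. In particular, every element of Thompson's group $V$, and of any twisted Brin--Thompson group, is a commutator. Second, the bounded cohomology vanishes in positive degrees for all separable dual coefficients, and even for all semi-separable ones. As an application, every group of type $F_n$ embeds functorially and quasi-isometrically into an acyclic group of type $F_n$ which has this vanishing property, has no proper finite index subgroups, and consists of commutators. This strengthens the embedding theorems of Wu--Wu--Zhao--Zhou, Palmer--Wu and Bogliolo.
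\end{abstract}

\maketitle

\section*{Introduction}

Bounded cohomology goes back to the work of Johnson \cite{Jo72} and Gromov \cite{Gr82}. One of its first theorems says that a group $\Gamma$ is amenable exactly when $\Hb^n(\Gamma;E)=0$ for all $n\ge1$ and all dual Banach modules $E$. If we ask for this only when $E=\R$, we obtain the much larger class of \emph{boundedly acyclic} groups. Fournier-Facio, L\"oh and Moraschini showed that every finitely generated group embeds into a finitely generated member of this class \cite{FFLM}.

Monod found non-amenable groups with a far stronger vanishing property \cite{Mo22}. The bounded cohomology of a lamplighter group vanishes for all separable dual modules, hence for all separable unitary representations. It even vanishes for the \emph{semi-separable} modules (Definition~\ref{def:ssep}), which include $L^\infty(\Omega)$ for every measure preserving action on a standard probability space $\Omega$. Groups with this last property are called \emph{$\ssep$-boundedly acyclic}. Further vanishing results with coefficients appear in \cite{CFLM,Bo25}. For Thompson's group $V$, Andritsch proved vanishing with real coefficients \cite{An22}.

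Wu, Wu, Zhao and Zhou \cite[Theorem 0.1]{WWZZ} studied the labeled Thompson group $V(G)$, which originates in \cite{Th80}. They proved that it is boundedly acyclic, has no proper finite index subgroups, and is of type $F_n$ exactly when $G$ is. They also proved that it contains $G$ quasi-isometrically if $G$ is finitely generated, and that each of its elements is a product of five commutators. Since then, Palmer and Wu have shown that $V(G)$ is acyclic \cite{PW25}, and Zhao that it is Hopfian exactly when $G$ is \cite{Zh26}. The vanishing theorem of \cite{WWZZ} is limited to real coefficients, as pointed out at the end of Section 4 of that paper. Bogliolo \cite{Bo25} embeds every group of type $F_n$ into an $\ssep$-boundedly acyclic group of type $F_n$, but her groups have many finite quotients.

We obtain semi-separable coefficients without finite quotients, and we lower the number of commutators from five to one. For the latter, $V(G)$ has to be replaced by another labeled Thompson group.

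\begin{thm}\label{thm:main}
There are a functor $W\colon\mathbf{groups}\to\mathbf{groups}$ and a natural injective homomorphism $\iota_G\colon G\to W(G)$ such that the following hold for every group $G$.
\begin{enumerate}
\item (Proposition~\ref{prop:qr}) If $G$ is finitely generated, then $\iota_G$ is a quasi-isometric embedding.
\item (Theorem~\ref{thm:W-ore}) $W(G)$ has no proper subgroup of finite index.
\item (Theorem~\ref{thm:W-ore}) Every element of $W(G)$ is a commutator.
\item (Theorem~\ref{thm:fin}) For $1\le n\le\infty$, the group $W(G)$ has type $F_n$ exactly when $G$ does.
\item (Theorem~\ref{thm:vanish}) $\Hb^n(W(G);E)=0$ for every $n\ge1$ and every semi-separable module $E$.
\item (Theorem~\ref{thm:acyclic}) $W(G)$ is acyclic.
\end{enumerate}
\end{thm}

\begin{remark}
The preprint \cite{OAI26} constructs a group of type $F_\infty$ containing all finitely presented groups. Applying $W$ to it gives such a group which also satisfies (2), (3), (5) and (6).
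\end{remark}

Items (3) and (5) come from a general theorem on topological full groups. The groupoids in it need not be Hausdorff, effective or second countable, so it covers all the $\phi$-labeled Thompson groups and all the extremely proximal full groups of \cite{WWZZ}.

\begin{thm}\label{thm:full}
Let $\Gamma$ be the topological full group of a purely infinite minimal \'etale groupoid whose unit space $X$ is a Cantor set.
\begin{enumerate}
\item (Theorem~\ref{thm:ore}) Every element of $[\Gamma,\Gamma]$ that acts non-trivially on $X$ is a commutator in $\Gamma$. It is also a product of two conjugate elements of finite order.
\item (Theorem~\ref{thm:vanish}) $\Gamma$ is $\ssep$-boundedly acyclic.
\end{enumerate}
\end{thm}

For the original functor this gives the following; see Corollary~\ref{cor:two} and Proposition~\ref{prop:sharp}.

\begin{corollary}
For every group $G$, the group $V(G)$ is $\ssep$-boundedly acyclic and each of its elements is a product of two commutators. For $G=\Z$, one commutator is not enough.
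\end{corollary}

We turn to simple groups. Ore proved that every element of a simple non-abelian alternating group is a commutator \cite{Or51}, and the same is true in all non-abelian finite simple groups \cite{LOST}. For $V$ and the twisted Brin--Thompson groups $SV_G$ of Belk and Zaremsky \cite{BZ22}, the work of Gal and Gismatullin \cite{GG17} gives three commutators; see also \cite{FFWZ}. Displacement arguments give two commutators in related settings \cite{DV89,BIP08}. The groups $SV_G$, which include $V$ and the Brin--Thompson groups $nV$, are simple and act faithfully on the Cantor set. So Theorem~\ref{thm:full} yields the next statement, which to our knowledge is new already for $V$.

\begin{corollary}
The groups $V$, $nV$ and $SV_G$ are $\ssep$-boundedly acyclic, and all their elements are commutators.
\end{corollary}

Every finitely generated group embeds quasi-isometrically into a finitely generated twisted Brin--Thompson group \cite[Theorem C]{BZ22}. Hence:

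\begin{corollary}
Every finitely generated group embeds quasi-isometrically into a finitely generated $\ssep$-boundedly acyclic simple group in which every element is a commutator.
\end{corollary}

Sauer and Schesler recently proved that $nV$ has property (T) for large $n$ \cite{SS26}, so that all its cocycles into unitary representations are bounded. A quasi-cocycle of a countable group takes values in a separable subrepresentation, and the vanishing of $\Hb^2$ puts it at bounded distance from a cocycle. We obtain Monod's strengthening of property (T).

\begin{corollary}
For all sufficiently large $n$, the group $nV$ has property (TT): every quasi-cocycle into a unitary representation is bounded.
\end{corollary}

Let us indicate where the arguments come from. To write $g$ as a commutator, we look for $f$ such that $f$ and $gf$ have the same dynamics. This is the classical strategy for permutations, and Tsuboi used it for homeomorphisms of spheres \cite{Ts13}. Here both elements will be periodic, and the work lies in matching their first return maps and their return times simultaneously. For the vanishing theorem we use the complex of germs from \cite{MN23,An22,WWZZ} together with Monod's lamplighter theorem. The new point is to choose the base point of the germs according to the module, so that the stabilizers have no more fixed vectors than the whole group.

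All our groups contain torsion. We do not address the question, recalled in \cite{WWZZ}, of whether a non-amenable group of type $F$ can be boundedly acyclic.

\section{Topological full groups and labeled Thompson groups}

In this section we fix our language and define $W(G)$. Groups act on the left. We write $[a,b]=aba^{-1}b^{-1}$ and $\Gamma'=[\Gamma,\Gamma]$.

\subsection{Purely infinite minimal groupoids}

Let $\cG$ be an \'etale groupoid whose unit space $X$ is a Cantor set. By a \emph{bisection} we mean a compact open subset $f\subseteq\cG$ on which the source and range maps are injective. We write $f\colon A\to B$ if its source is $A$ and its range is $B$; these are clopen subsets of $X$. Bisections can be composed, inverted and restricted to clopen sets. They can be glued if their sources are disjoint and their ranges are disjoint.

A bisection $f\colon A\to B$ induces a homeomorphism $x\mapsto fx$, but need not be determined by it. Equalities between bisections always mean equalities of subsets of $\cG$. In particular, $f$ is \emph{trivial} on a clopen set if its restriction to that set consists of units.

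The \emph{topological full group} $\Gamma=\full{\cG}$ is the group of bisections $X\to X$. For a clopen set $Y$, let $\Gamma(Y)$ be the group of bisections $Y\to Y$. We view it as the subgroup of elements of $\Gamma$ that are trivial outside $Y$.

\begin{definition}
The groupoid $\cG$ is \emph{purely infinite and minimal} if for every non-empty clopen set $B$ there is a bisection from $X$ onto a subset of $B$.
\end{definition}

This is a standard reformulation of the notion in \cite{Ma15}. It implies that all orbits are dense, hence infinite. \emph{Throughout the paper, $\cG$ is such a groupoid and $\Gamma=\full{\cG}$.}

\begin{example}
Let a topological full group of homeomorphisms of $X$ act extremely proximally, so that every proper clopen set can be moved into every non-empty one. It is the full group of its groupoid of germs. This groupoid is purely infinite and minimal: cut $X$ in two and move the halves into disjoint parts of $B$. The Higman--Thompson, R\"over--Nekrashevych and twisted Brin--Thompson groups are of this kind; see \cite[Section 6]{WWZZ}.
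\end{example}

Two clopen sets are \emph{equivalent}, or \emph{copies} of each other, if there is a bisection between them. A non-empty clopen set contains disjoint copies of any finitely many clopen sets, with a non-empty remainder. Thus the equivalence classes $[A]$ of non-empty clopen sets form a commutative semigroup $K$ under disjoint union. The next lemma is Cuntz's argument for projections \cite{Cu81}.

\begin{lemma}\label{lem:K}
The semigroup $K$ is a group.
\end{lemma}

\begin{proof}
Given non-empty clopen sets $A$ and $B$, choose a copy $A_1\subsetneq B$ of $A$. Then $[A]+[B\setminus A_1]=[B]$. A non-empty commutative semigroup in which every equation $\alpha+\xi=\beta$ is solvable is a group.
\end{proof}

We put $[\varnothing]=0$. Then $[\,\cdot\,]$ is additive on all clopen sets, and two \emph{non-empty} clopen sets with the same class are equivalent.

\begin{lemma}\label{lem:ext}
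Let $A$ and $B$ be proper clopen subsets of a clopen set $Y$.
\begin{enumerate}
\item Every bisection $A\to B$ extends to an element of $\Gamma(Y)$.
\item $\Gamma(A)\cap\Gamma'\subseteq\Gamma(Y)'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the non-empty sets $Y\setminus A$ and $Y\setminus B$ have the same class. For (2), choose a bisection $j$ from $X$ onto a subset of $Y$ that is trivial on $A$. Then $h\mapsto jhj^{-1}$ is a homomorphism $\Gamma\to\Gamma(jX)\le\Gamma(Y)$ which is the identity on $\Gamma(A)$.
\end{proof}

\subsection{$\phi$-labeled Thompson groups}\label{sec:labeled}

Let $X=\{0,1\}^\omega$, let $H$ be a group, and let $\phi\colon H\to H\wr\mathrm{S}_2$ be a homomorphism. Consider triples $(v,h,u)$, where $u,v$ are finite binary words and $h\in H$. We think of such a triple as going from the cone $uX$ to the cone $vX$ with \emph{label} $h$. Triples compose by $(w,h',v)(v,h,u)=(w,h'h,u)$. If $\phi(h)=((h_0,h_1),\sigma)$, then \emph{expanding} $(v,h,u)$ means replacing it by the two triples
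\[
(v\sigma(0),h_0,u0),\qquad (v\sigma(1),h_1,u1).
\]
The group $V_\phi(H)$ of \cite[Section 1]{WWZZ} consists of the finite sets of triples whose source cones partition $X$ and whose range cones partition $X$, up to expansion. (That paper uses right actions; inversion translates between the conventions.) The group $V(G)$ is the case $H=G$, $\phi(g)=((g,g),\id)$.

Say that two triples have the same germ at $x\in X$ if they become equal after expanding along a sufficiently long prefix of $x$. These germs form the usual \'etale groupoid $\cG_\phi$ of a possibly non-faithful self-similar action; see \cite{MS24}. The triples define a basis of bisections. By compactness, every bisection is a finite disjoint union of triples, and two such unions agree exactly when they have a common expansion. Therefore
\[
V_\phi(H)=\full{\cG_\phi}.
\]
The triples $(v,1,\varnothing)$ show that $\cG_\phi$ is purely infinite and minimal.

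\subsection{The group $W(G)$}

For a group $G$, consider the endomorphisms
\[
\phi_0(g_1,g_2,g_3)=(1,g_1,g_2),\qquad \phi_1(g_1,g_2,g_3)=(g_3,g_1,1)
\]
of $G^3$, and put $\phi(h)=((\phi_0(h),\phi_1(h)),\id)$. This homomorphism is injective.

\begin{definition}
We set $W(G)=V_\phi(G^3)$.
\end{definition}

Applying a homomorphism to all coordinates of all labels makes $W$ a functor. Forgetting the labels gives $W(G)=N\rtimes V$, where $N$ is the kernel of the action on $X$. The group $N$ is the direct limit, under expansion, of the groups of labelings $\{0,1\}^n\to G^3$.

For a word $w=x_1\cdots x_n$, put $\phi_w=\phi_{x_n}\circ\dots\circ\phi_{x_1}$. A label $h$ at $u$ expands to the label $\phi_w(h)$ at $uw$. Let $p_i\colon G^3\to G^3$ keep the $i$-th coordinate and replace the others by $1$. A direct computation gives
\begin{equation}\label{eq:three}
\begin{gathered}
\phi_{001}=\phi_{101}=p_1,\qquad \phi_{010}=\phi_{011}=p_2,\qquad \phi_{100}=\phi_{110}=p_3,\\
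\phi_{000}\text{ and }\phi_{111}\text{ are trivial.}
\end{gathered}
\end{equation}
So labels are duplicated, as in $V(G)$, but they also leave unlabeled cones behind. This is the reason for our choice of $\phi$.

Let $\lambda_u(g)\in N$ have label $(g,1,1)$ at $u$ and be trivial outside $uX$. By \eqref{eq:three},
\begin{equation}\label{eq:double}
\lambda_u(g)=\lambda_{u001}(g)\,\lambda_{u101}(g).
\end{equation}
We define $\iota_G(g)=\lambda_0(g)$. This is a natural homomorphism, and it is injective because $\phi$ is.

\begin{lemma}\label{lem:normal-form}
Every element of $N$ has the form $\lambda_{u_1}(g_1)\cdots\lambda_{u_m}(g_m)$, where the cones $u_iX$ are pairwise disjoint and do not cover $X$. Consequently, $V$ and $\iota_G(G)$ generate $W(G)$.
\end{lemma}

\begin{proof}
Expand a representative by three more levels. By \eqref{eq:three}, some label is now trivial, and every label has at most one non-trivial coordinate. The label $(1,g,1)$ at $u$ represents $\lambda_{u01}(g)$, and the label $(1,1,g)$ at $u$ represents $\lambda_{u1}(g)$. This proves the first claim. For the second, if $u$ is non-empty then an element of $V$ conjugates $\lambda_0(g)$ to $\lambda_u(g)$.
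\end{proof}

\subsection{The quasi-retraction onto $G$}

For $k\in N$, let $\varepsilon(k)$ be the first coordinate of the label of $k$ at the word $0(001)^n$, for large $n$. Since $\phi_{001}=p_1$, this is independent of $n$ and defines a homomorphism $\varepsilon\colon N\to G$. Define a map $\rho\colon W(G)\to G$ by $\rho(kv)=\varepsilon(k)$ for $k\in N$ and $v\in V$. Then $\rho\circ\iota_G=\id_G$. The following argument is the one used for $V(G)$ in \cite[Section 1.6]{WWZZ}.

\begin{proposition}\label{prop:qr}
The group $W(G)$ is finitely generated exactly when $G$ is. In that case $\rho$ and $\iota_G$ are Lipschitz, so $G$ is a quasi-retract of $W(G)$ and $\iota_G$ is a quasi-isometric embedding.
\end{proposition}

\begin{proof}
Suppose that $W(G)$ is finitely generated. The generators have representatives with labels in $G_0^3$ for some finitely generated $G_0\le G$. Then so do all elements, and $G=\rho(W(G))=G_0$.

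Conversely, let $\Sigma$ be a finite symmetric generating set of $G$. By Lemma~\ref{lem:normal-form}, $\iota_G(\Sigma)$ and a finite generating set of $V$ together generate $W(G)$. Let $x=kv$. For $v'\in V$ and $s\in\Sigma$ we have
\[
\rho(xv')=\rho(x),\qquad \rho(x\,\iota_G(s))=\rho(x)\,\varepsilon\big(v\,\iota_G(s)\,v^{-1}\big).
\]
Every coordinate of every label of $v\,\iota_G(s)\,v^{-1}$ is $1$ or $s$. Hence $\rho$ is $1$-Lipschitz, and clearly so is $\iota_G$.
\end{proof}

\section{Commutators in topological full groups}

The goal of this section is the following theorem, which we then apply to $V(G)$ and $W(G)$.

\begin{thm}\label{thm:ore}
Let $g\in\Gamma'$ act non-trivially on $X$. Then there is an element $f\in\Gamma$ of finite order such that $f$, $f^{-1}$ and $gf$ are conjugate in $\Gamma$. In particular, $g=(gf)f^{-1}$ is a product of two conjugate elements of finite order, and $g=[h,f]$ for some $h\in\Gamma$.
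\end{thm}

\subsection{First return maps}

Let $Y$ be clopen and $f\in\Gamma(Y)$. A clopen set $Z\subseteq Y$ is a \emph{section} for $f$ (in $Y$) if for every $x\in Y$ there is $n\ge1$ with $f^nx\in Z$. For $x\in Z$, the least such $n$ is the \emph{return time} $\tau_{f,Z}(x)$. This function is locally constant, hence bounded. Its level sets $Z^{(n)}=\tau_{f,Z}^{-1}(n)$ give the Kakutani--Rokhlin partition
\begin{equation}\label{eq:KR}
Y=\bigsqcup_{n\ge1}\ \bigsqcup_{0\le j<n}f^jZ^{(n)},\qquad\text{so that}\qquad [Y]=\sum_n n\,[Z^{(n)}].
\end{equation}
The \emph{first return map} $f_Z\in\Gamma(Z)$ is the bisection that equals $f^n$ on $Z^{(n)}$. We call $Z$ a \emph{base} for $f$ if it is a section and $f_Z=1$.

\begin{lemma}\label{lem:return}
Let $Z$ be a section for $f\in\Gamma$, and let $u\in\Gamma(Z)$.
\begin{enumerate}
\item $Z$ is a section for $fu$, with $(fu)_Z=f_Zu$ and $\tau_{fu,Z}=\tau_{f,Z}\circ u$.
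\item If $Z_1$ is a base for $f_Zu$ in $Z$, then it is a base for $fu$ in $X$. For $x\in Z_1$ we have $\tau_{fu,Z_1}(x)=\sum_y\tau_{f,Z}(uy)$, where $y$ runs over the $f_Zu$-orbit of $x$.
\item If $Z$ is a base for both $f$ and $\tilde f\in\Gamma$, and $\tau_{f,Z}=\tau_{\tilde f,Z}$, then $f$ has finite order and $f$, $f^{-1}$, $\tilde f$ are conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $fu$ agrees with $f$ outside $Z$. Part (2) follows from (1) by cutting a trajectory at its successive visits to $Z$.

In (3), the element $f^n$ is trivial on $Z^{(n)}$, hence on each $f^jZ^{(n)}$. So $f$ has finite order. Let $h\in\Gamma$ equal $\tilde f^jf^{-j}$ on $f^jZ^{(n)}$ for $0\le j<n$. Then $hf=\tilde fh$; on the top levels this uses $f_Z=\tilde f_Z=1$. Finally, $Z$ is also a base for $f^{-1}$ with the same return time, so the same argument applies to $f^{-1}$.
\end{proof}

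\begin{lemma}\label{lem:sign}
If $Z$ is a section for both $f,\tilde f\in\Gamma$, then $ff_Z^{-1}$ and $\tilde f\tilde f_Z^{-1}$ have the same image in $\Gamma/\Gamma'$.
\end{lemma}

\begin{proof}
A bisection $e\colon A\to B$ between disjoint non-empty clopen sets defines a \emph{transposition} $e\sqcup e^{-1}\in\Gamma(A\sqcup B)$, which we say has \emph{size} $[A]$. Call it proper if $A\sqcup B\ne X$. By Lemma~\ref{lem:ext}(1), proper transpositions of the same size are conjugate. Their images therefore define a map $\mathrm{sgn}\colon K\to\Gamma/\Gamma'$. Multiplying transpositions with small disjoint supports shows that $\mathrm{sgn}$ is a homomorphism. By splitting $A$ in two, we see that every transposition of size $[A]$, proper or not, has image $\mathrm{sgn}[A]$.

By Lemma~\ref{lem:return}(1), $Z$ is a base for $ff_Z^{-1}$. In the partition \eqref{eq:KR} for this element, its restriction to the tower over $Z^{(n)}$ is a product of $n-1$ transpositions of size $[Z^{(n)}]$. So its image in $\Gamma/\Gamma'$ is $\mathrm{sgn}([X]-[Z])$, which does not depend on $f$.
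\end{proof}

The last lemma will be used to equalize return times.

\begin{lemma}\label{lem:balance}
Let $Z$ be clopen and let $\delta\colon Z\to\Z$ be locally constant. Suppose that $\delta$ takes the values $2$ and $-1$, and that $\sum_n n\,[\delta^{-1}(n)]=0$ in $K$. Then there is $u\in\Gamma(Z)$, admitting a base in $Z$, such that $\delta$ sums to zero on every $u$-orbit.
\end{lemma}

\begin{proof}
Call a finite family of disjoint, mutually equivalent, non-empty clopen sets \emph{balanced} if $\delta$ is constant on each member and these constants add up to zero. It suffices to partition $Z$ into finitely many balanced families. Indeed, we can then identify the members of each family with one of them, and let $u$ permute them cyclically through these identifications.

The set $\delta^{-1}(0)$, if non-empty, is a balanced family by itself. For each $n\ge2$ such that $A=\delta^{-1}(-n)$ is non-empty, form a balanced family from $A$, from $n$ copies of $A$ in $\delta^{-1}(2)$, and from $n$ copies of $A$ in $\delta^{-1}(-1)$. Choose all these copies disjoint, exhausting neither $\delta^{-1}(2)$ nor $\delta^{-1}(-1)$.

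What remains of $Z$ consists of a non-empty set $C\subseteq\delta^{-1}(-1)$ and of sets $C_n\subseteq\delta^{-1}(n)$ for $n\ge1$, with $C_2\neq\varnothing$. A balanced family contributes zero to the sum in the hypothesis. Hence $[C]=\sum_{n\ge1}n[C_n]$. Since non-empty sets with the same class are equivalent, $C$ can be partitioned into $n$ copies of $C_n$ for each $n\geq 1$. Each non-empty $C_n$ forms a balanced family with its $n$ copies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ore}}

We construct $f$ as a product $aa_1u$, one factor at a time.

\medskip\noindent\emph{Step 1: creating a $3$-cycle in the first return map.}
The points moved by $g$ form a non-empty open set, which is uncountable. Choose seven of them in distinct $\langle g\rangle$-orbits. In small neighborhoods of these points, choose copies $A_1,\dots,A_7$ of $X$ such that $A_i\cap gA_i=\varnothing$ and the seven sets $A_i\cup gA_i\cup g^2A_i$ are pairwise disjoint. Put $B_i=gA_i$. The fourteen sets $A_i,B_i$ are pairwise disjoint, and
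\begin{equation}\label{eq:miss}
gB_i\text{ meets none of them, except possibly }A_i.
\end{equation}
Identify all fourteen sets with $X$ by bisections, in such a way that each $g\colon A_i\to B_i$ becomes the identity.

Let $\pi=(1\,2\,3\,4)(5\,6\,7)$. Let $a\in\Gamma$ exchange $B_i$ and $A_{\pi(i)}$ for every $i$ through these identifications, and let it be trivial elsewhere. Put
\[
Z=X\setminus(A_2\cup A_3\cup A_4\cup A_6\cup B_4\cup B_6\cup B_7).
\]
We have removed exactly one set from each pair exchanged by $a$. Thus $Z$ is a base for $a$.

The element $ga$ maps $B_i$ to $B_{\pi(i)}$ through the identifications, so it carries $B_4$, $B_6$ and $B_7$ into $Z$ in at most two steps. It maps $A_{\pi(i)}$ to $gB_i$, so \eqref{eq:miss} gives
\[
gaA_4\subseteq Z\cup A_3,\qquad gaA_3\subseteq Z\cup A_2,\qquad gaA_2\subseteq Z,\qquad gaA_6\subseteq Z.
\]
Hence $Z$ is a section for $ga$. Put $g_1=(ga)_Z$. By Lemma~\ref{lem:sign}, $gag_1^{-1}$ and $a$ agree modulo $\Gamma'$. Therefore $g_1\in\Gamma'$.

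Let $c$ be the element of order three that permutes $B_1\to B_2\to B_3\to B_1$ through the identifications. Then $g_1$ agrees with $c$ on $B_1\cup B_2\cup B_3$ and is trivial on $B_5$. The return times on these sets are as follows.
\begin{equation}\label{eq:times}
\begin{array}{c|cccc}
 & B_1&B_2&B_3&B_5\\ \hline
\tau_{a,Z}&2&2&2&2\\
\tau_{ga,Z}&1&1&2&3
\end{array}
\end{equation}

\medskip\noindent\emph{Step 2: obtaining a common base.}
We cut the $3$-cycle into many pieces, each of which absorbs one commutator. This mirrors the classical fact that a branch point of local degree three adds a handle to a cover of the torus; compare \cite{Cul81}.

Choose a non-empty clopen set $M\subsetneq B_5$, and put $D=Z\setminus(B_1\cup B_2\cup B_3\cup M)$. The element $c$ is a commutator in a copy of $\mathrm{S}_3$. So $g_0=g_1c^{-1}$ belongs to $\Gamma'\cap\Gamma(D\setminus B_5)$, and hence to $\Gamma(D)'$ by Lemma~\ref{lem:ext}(2). Choose $m\ge1$ and $x_i,y_i\in\Gamma(D)$ with
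\begin{equation}\label{eq:comm}
g_0\,k_m\cdots k_1=1,\qquad\text{where }k_i=x_i^{-1}y_i^{-1}x_iy_i .
\end{equation}
Put $w_i=x_i^{-1}y_i^{-1}$, so that $w_iy_ix_i=1$ and $w_ix_iy_i=k_i$.

Write $B_1=P_1\sqcup\dots\sqcup P_m\sqcup L$, where each $P_i$ is a copy of $D$ and $L$ is non-empty. Put $Q_i=cP_i$ and $R_i=c^2P_i$. Identify $P_i$, $Q_i$ and $R_i$ with $D$ in such a way that $c$ becomes the identity. A bisection between two of the sets $D,P_i,Q_i,R_i$ is then described by an element of $\Gamma(D)$.

Define $a_1\in\Gamma(Z)$ as follows. It is trivial on $M$, it equals $c$ on $L\cup cL\cup c^2L$, and on the rest of $Z$ it is the cycle
\[
D\xrightarrow{1}P_1\xrightarrow{x_1}Q_1\xrightarrow{y_1}R_1\xrightarrow{w_1}P_2\longrightarrow\cdots\longrightarrow P_m\xrightarrow{x_m}Q_m\xrightarrow{y_m}R_m\xrightarrow{w_m}D.
\]
Then $g_1a_1=g_0ca_1$ is trivial on $M$, it equals $c^2$ on $L\cup cL\cup c^2L$, and on the rest of $Z$ it is the cycle
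\[
D\xrightarrow{1}Q_1\xrightarrow{y_1}P_1\xrightarrow{x_1}R_1\xrightarrow{w_1}Q_2\longrightarrow\cdots\longrightarrow Q_m\xrightarrow{y_m}P_m\xrightarrow{x_m}R_m\xrightarrow{g_0w_m}D.
\]
The composition around the first cycle is trivial because $w_iy_ix_i=1$. The composition around the second is trivial by \eqref{eq:comm}. So $Z_1=D\sqcup L\sqcup M$ is a base in $Z$ for both $a_1=a_Za_1$ and $g_1a_1=(ga)_Za_1$. Put $b=aa_1$. By Lemma~\ref{lem:return}(2), $Z_1$ is a base in $X$ for both $b$ and $gb$.

\medskip\noindent\emph{Step 3: equalizing the return times.}
Let $\delta=\tau_{b,Z_1}-\tau_{gb,Z_1}$. By Lemma~\ref{lem:return}(2) and \eqref{eq:times},
\[
\delta=(2+2+2)-(1+1+2)=2\ \text{ on }L,\qquad \delta=2-3=-1\ \text{ on }M.
\]
Applying \eqref{eq:KR} to $b$ and to $gb$ gives $\sum_n n[\delta^{-1}(n)]=[X]-[X]=0$. Let $u\in\Gamma(Z_1)$ be given by Lemma~\ref{lem:balance}, and let $Z_2$ be a base for $u$ in $Z_1$.

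Since $b_{Z_1}=(gb)_{Z_1}=1$, Lemma~\ref{lem:return}(2) shows that $Z_2$ is a base for both $bu$ and $gbu$. It also shows that their return times at $x\in Z_2$ differ by the sum of $\delta$ over the $u$-orbit of $x$, which is zero. By Lemma~\ref{lem:return}(3), the element $f=bu$ has the required properties. \qed

\subsection{Commutator width of $V(G)$ and $W(G)$}

\begin{corollary}\label{cor:two}
Every element of $\Gamma'$ is a product of two commutators in $\Gamma$. If $\Gamma$ acts faithfully on $X$, then one commutator suffices.
\end{corollary}

\begin{proof}
Only the case where $g\ne1$ acts trivially on $X$ remains. Let $c$ be a $3$-cycle as in Step 1. It is a commutator, and Theorem~\ref{thm:ore} applies to $gc^{-1}$.
\end{proof}

The group $V(G)$ is perfect \cite[Corollary 2.3]{WWZZ}, so all its elements are products of two commutators. This cannot be improved in general.

\begin{proposition}\label{prop:sharp}
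If there is a non-zero homomorphism $\chi\colon G\to\R$, then some element of $V(G)$ is not a commutator.
\end{proposition}

\begin{proof}
For $f\in V(G)$ and $x\in X$, let $\ell_f(x)$ be the value of $\chi$ on the label of $f$ at $x$. The function $\ell_f$ is bounded, and $\ell_{fh}(x)=\ell_f(hx)+\ell_h(x)$. Therefore
\[
\mu(f)=\lim_{n\to\infty}\frac1n\max_{x\in X}\ell_{f^n}(x)
\]
exists by subadditivity, is finite, and is invariant under conjugation. Choose $\gamma\in G$ with $\chi(\gamma)\ne0$, and let $z$ act trivially on $X$ with constant label $\gamma$. Then $\mu(zf)=\mu(f)+\chi(\gamma)$ for every $f$. So $zf$ is never conjugate to $f$.
\end{proof}

\begin{thm}\label{thm:W-ore}
Every element of $W(G)$ is a commutator, and $W(G)$ has no proper subgroup of finite index.
\end{thm}

\begin{proof}
For elements of $N$ we use the doubling argument of \cite[Theorem 2.4]{WWZZ}. Write $k\in N$ as $\prod_i\lambda_{u_i}(g_i)$, as in Lemma~\ref{lem:normal-form}. By \eqref{eq:double}, $k=k_0k_1$, where
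\[
k_0=\prod_i\lambda_{u_i001}(g_i),\qquad k_1=\prod_i\lambda_{u_i101}(g_i).
\]
The cones $u_iX$ do not cover $X$. So the prefix replacements $u_i\mapsto u_i001$ extend to some $v_0\in V$, and the replacements $u_i\mapsto u_i101$ extend to some $v_1\in V$. Then $k_j=v_jkv_j^{-1}$, and
\[
k=v_0^{-1}(kk_1^{-1})v_0=v_0^{-1}[k,v_1]v_0 .
\]
Thus $k$ is a commutator, and it lies in the normal closure of $V$.

As $V$ is perfect, it follows that $W(G)$ is perfect. Theorem~\ref{thm:ore} now applies to every element outside $N$, which proves the first claim. A normal subgroup of finite index contains the infinite simple group $V$. It therefore contains the normal closure of $V$, which is $W(G)$.
\end{proof}

\section{Finiteness properties and homology of $W(G)$}

Both results of this section follow quickly from known theorems on labeled Thompson groups and their groupoids.

\begin{thm}\label{thm:fin}
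For $1\le n\le\infty$, the group $W(G)$ has type $F_n$ exactly when $G$ does.
\end{thm}

\begin{proof}
It is enough to treat finite $n$. By \cite[Theorem 3.1]{WWZZ}, $V_\phi(H)$ has type $F_n$ whenever $H$ does and $\phi$ is injective. Taking $H=G^3$ gives one implication. For the other, $G$ is finitely generated and is a quasi-retract of $W(G)$ by Proposition~\ref{prop:qr}. Type $F_n$ passes to quasi-retracts \cite[Theorem 8]{Al94}.
\end{proof}

As Palmer and Wu do for $V(G)$ in \cite{PW25}, we deduce acyclicity from the vanishing of groupoid homology.

\begin{thm}\label{thm:acyclic}
We have $\mathrm{H}_n(W(G);\Z)=0$ for all $n\ge1$.
\end{thm}

\begin{proof}
Both $W$ and homology commute with directed colimits, so we may assume that $G$ is countable. By a theorem of Li \cite[Corollary D]{Li25}, the full group of a purely infinite minimal groupoid on the Cantor set is acyclic if the integral homology of the groupoid vanishes in all degrees. Our self-similar action is trivial on the alphabet, so \cite[Theorem A]{MS24} gives a long exact sequence
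\[
\cdots\to \mathrm{H}_{n+1}(\cG_\phi)\to \mathrm{H}_n(G^3)\xrightarrow{\ \id-\Phi\ }\mathrm{H}_n(G^3)\to \mathrm{H}_n(\cG_\phi)\to\cdots
\]
with $\Phi=(\phi_0)_*+(\phi_1)_*$. It remains to check that $\id-\Phi$ is invertible for all $n\ge0$.

In degree $0$ it equals $-\id$. In positive degrees, \eqref{eq:three} gives $\Phi^3=2P$, where $P=(p_1)_*+(p_2)_*+(p_3)_*$. Since $p_i^2=p_i$ and $p_ip_j$ is trivial for $i\ne j$, the map $P$ is idempotent. Hence $\id-\Phi^3=\id-2P$ is its own inverse. It is the product of the commuting maps $\id-\Phi$ and $\id+\Phi+\Phi^2$, so both are invertible.
\end{proof}

\section{Tools for bounded cohomology with coefficients}

Our general reference is \cite{Mo01}. A \emph{dual module} for a group is the dual of a Banach space on which the group acts by linear isometries.

\begin{definition}[\cite{Mo10}]\label{def:ssep}
A dual module $E$ is \emph{semi-separable} if there is an injective, equivariant, weak-$*$ continuous linear map $j\colon E\to F$ into a norm-separable dual module $F$.
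\end{definition}

The predual of such an $E$ is separable, since the preadjoint of $j$ has dense image. Semi-separability is preserved under restriction to subgroups.

The next result is due to Monod. It is proved in \cite{Mo22} for separable modules, and the semi-separable case of the lamplighter theorem is noted in Section 4.3 there. We spell out the reduction.

\begin{thm}[Monod]\label{thm:monod}
Let $\Lambda$ be a group containing a restricted wreath product $\Lambda_0\wr\Z$. Suppose that every finite subset of $\Lambda$ can be conjugated into $\Lambda_0$. Then $\Lambda$ is $\ssep$-boundedly acyclic.
\end{thm}

\begin{proof}
Let $j\colon E\to F$ be as in Definition~\ref{def:ssep}. By \cite[Propositions 10 and 11]{Mo22}, the subgroup $\Lambda_0\wr\Z$ is co-amenable, and restriction to it is injective for all dual modules. So we may assume that $\Lambda=\Lambda_0\wr\Z$.

Suppose first that $\Lambda_0$ is countable. In \cite[Sections 2.1 and 2.3]{Mo22}, Monod constructs a Zimmer-amenable $\Lambda$-space $\Omega$ such that, for every $d$, all equivariant bounded weak-$*$ measurable maps $\Omega^d\to F$ are essentially constant. Composing with $j$ shows the same for maps into $E$. By \cite[Theorem 7.5.3]{Mo01}, the complex $L^\infty_{w*}(\Omega^{\bullet+1},E)^\Lambda$ computes $\Hb^\bullet(\Lambda;E)$. Its terms are all $E^\Lambda$, and its differentials alternate between zero and the identity. So it has no cohomology in positive degrees.

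In general, let $\omega$ be a bounded inhomogeneous cocycle of positive degree. Every countable subset of $\Lambda$ lies in a countable lamplighter subgroup, on which $\omega$ has a bounded primitive. It follows that there is a constant $C$ such that $\omega$ has a primitive of norm at most $C$ on every finitely generated subgroup; otherwise a sequence of such subgroups would contradict the previous sentence. Extend these primitives by zero. They form a net indexed by the finitely generated subgroups, and any pointwise weak-$*$ cluster point of it is a bounded primitive of $\omega$.
\end{proof}

We also need the standard computation by acyclic resolutions. For real coefficients, compare \cite[Section 3]{MN23}.

\begin{lemma}\label{lem:resolution}
Let $\Lambda$ be a group, $E$ a dual module, and $r\colon\cX\to O$ an equivariant surjection of $\Lambda$-sets with $O$ infinite. Let $\cX_n\subseteq\cX^{n+1}$ consist of the tuples whose entries have pairwise distinct images in $O$. Suppose that for every $n\geq 0$ the action on $\cX_n$ is transitive, with stabilizer $\Lambda_n$ satisfying
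\[
E^{\Lambda_n}=E^\Lambda\qquad\text{and}\qquad \Hb^q(\Lambda_n;E)=0\ \text{ for all }q\ge1.
\]
Then $\Hb^q(\Lambda;E)=0$ for all $q\ge1$.
\end{lemma}

\begin{proof}
Choose a sequence $(\beta_k)$ in $\cX$ with distinct images in $O$. Taking weak-$*$ limits along a free ultrafilter, the formula
\[
(h\psi)(\alpha_1,\dots,\alpha_n)=\lim_k\psi(\beta_k,\alpha_1,\dots,\alpha_n)
\]
defines a bounded contracting homotopy of the complex
\[
0\to E\to\ell^\infty(\cX_0,E)\to\ell^\infty(\cX_1,E)\to\cdots .
\]
Hence the double complex of bounded inhomogeneous cochains $\ell^\infty(\Lambda^q,\ell^\infty(\cX_n,E))$ has total cohomology $\Hb^\bullet(\Lambda;E)$.

In the other direction, the Eckmann--Shapiro lemma \cite[Section 10.1]{Mo01} gives $\Hb^q(\Lambda;\ell^\infty(\cX_n,E))\cong\Hb^q(\Lambda_n;E)=0$ for $q\ge1$. So the total cohomology is also that of the complex $\ell^\infty(\cX_\bullet,E)^\Lambda$. Since $E^{\Lambda_n}=E^\Lambda$, every equivariant map $\cX_n\to E$ is constant. The differentials of this complex therefore alternate between zero and the identity of $E^\Lambda$.
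\end{proof}

\section{Bounded acyclicity of topological full groups with coefficients}

We return to $\Gamma=\full{\cG}$. For a finite set $S\subset X$, let $\Gamma_S$ be the subgroup of elements that are trivial on some neighborhood of $S$. Since $X$ is open in $\cG$, these are exactly the elements that contain the unit at each point of $S$.

\begin{lemma}\label{lem:trans}
Let $T\subset X$ be finite. Let $\alpha_1,\dots,\alpha_m\in\cG$ have pairwise distinct sources and pairwise distinct ranges, all outside $T$. Then some element of $\Gamma_T$ contains every $\alpha_i$.
\end{lemma}

\begin{proof}
Choose a clopen set $Y$ that contains these sources and ranges and misses $T$. Sufficiently small bisections around the $\alpha_i$ glue to a bisection between proper subsets of $Y$. Apply Lemma~\ref{lem:ext}(1).
\end{proof}

\begin{lemma}\label{lem:stab}
If $S\subset X$ is finite and non-empty, then $\Gamma_S$ is $\ssep$-boundedly acyclic.
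\end{lemma}

\begin{proof}
Choose disjoint non-empty clopen sets $A,U,B\subset X\setminus S$, each of class $0$ in $K$. There is $t\in\Gamma(A\sqcup U\sqcup B)$ with $tA=A\sqcup U$ and $t(U\sqcup B)=B$. Then $t^kU\subseteq B$ for $k\ge1$, so the sets $t^kU$, $k\in\Z$, are pairwise disjoint. Hence $\Gamma(U)$ and $t$ generate a copy of $\Gamma(U)\wr\Z$ in $\Gamma_S$.

A finite subset of $\Gamma_S$ lies in $\Gamma(Y)$ for some clopen $Y\subset X\setminus S$. As $X\setminus S$ is not compact, it contains a clopen set $Y_1\supsetneq Y\cup U$. By Lemma~\ref{lem:ext}(1), a bisection from $Y$ into $U$ extends to an element of $\Gamma(Y_1)\le\Gamma_S$. This element conjugates $\Gamma(Y)$ into $\Gamma(U)$, so Theorem~\ref{thm:monod} applies.
\end{proof}

It remains to control fixed vectors. The equality $E^{\Gamma_S}=E^\Gamma$ can certainly fail, for instance if $E=\ell^2(O)$ for a countable orbit $O$ meeting $S$. We show that a given module cannot cause such a failure on every orbit.

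\begin{lemma}\label{lem:product}
If $S,T\subset X$ are finite and disjoint, then $\Gamma=\Gamma_S\Gamma_T\Gamma_S$.
\end{lemma}

\begin{proof}
Let $g\in\Gamma$. Orbits are infinite, so Lemma~\ref{lem:trans} provides $s\in\Gamma_S$ which fixes the points of $gS\setminus T$ and sends $gS\cap T$ outside $S\cup T\cup gS$. Both $S$ and $sgS$ now miss $T$. By the same lemma, some $t\in\Gamma_T$ contains the arrows of $sg$ with source in $S$. Then $t^{-1}sg\in\Gamma_S$.
\end{proof}

\begin{proposition}\label{prop:orbit}
For every semi-separable $\Gamma$-module $E$ there is a $\cG$-orbit $O\subseteq X$ such that $E^{\Gamma_S}=E^\Gamma$ for all finite $S\subset O$.
\end{proposition}

\begin{proof}
Let $j\colon E\to F$ be as in Definition~\ref{def:ssep}. Since $j$ is injective and equivariant, it suffices to prove the statement for $F$. Call a finite set $S$ \emph{bad} if $F^{\Gamma_S}\ne F^\Gamma$. Bad sets are non-empty, and $\Gamma$ permutes them. For each bad set $S$, choose $\xi_S\in F^{\Gamma_S}$ with
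\[
d_S:=\sup_{g\in\Gamma}\|g\xi_S-\xi_S\|>0 .
\]

Let $S$ and $T$ be disjoint bad sets. By Lemma~\ref{lem:product}, every $g\in\Gamma$ can be written as $sts'$ with $s,s'\in\Gamma_S$ and $t\in\Gamma_T$. Since $s$ and $s'$ fix $\xi_S$ and $t$ fixes $\xi_T$,
\[
\|g\xi_S-\xi_S\|=\|t\xi_S-\xi_S\|\le2\|\xi_S-\xi_T\| .
\]
Thus $\|\xi_S-\xi_T\|\ge d_S/2$. As $F$ is separable, a family of pairwise disjoint bad sets has, for each $m$, only countably many members with $d_S\ge1/m$. Every such family is therefore countable. The union $C$ of a maximal such family is a countable set that meets every bad set.

If some orbit misses $C$, it contains no bad set and we are done. Otherwise there are only countably many orbits, so some orbit $O$ is uncountable. By Lemma~\ref{lem:trans}, every finite subset of $O$ can be moved into $O\setminus C$ by an element of $\Gamma$. Hence no finite subset of $O$ is bad.
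\end{proof}

\begin{thm}\label{thm:vanish}
We have $\Hb^n(\Gamma;E)=0$ for all $n\ge1$ and all semi-separable $\Gamma$-modules $E$. In particular, this holds for $W(G)$, for $V(G)$, and for every $V_\phi(H)$.
\end{thm}

\begin{proof}
Let $O$ be the orbit given by Proposition~\ref{prop:orbit}, and fix $p\in O$. Let $\cX$ be the set of arrows of $\cG$ with source $p$. The group $\Gamma$ acts on it by left multiplication, and the range map $r\colon\cX\to O$ is an equivariant surjection. We check the hypotheses of Lemma~\ref{lem:resolution}.

Given $(\alpha_i),(\beta_i)\in\cX_n$, Lemma~\ref{lem:trans} gives an element of $\Gamma$ that contains all the arrows $\beta_i\alpha_i^{-1}$. So the action on $\cX_n$ is transitive. The stabilizer of $(\alpha_0,\dots,\alpha_n)$ is $\Gamma_S$, where $S=\{r(\alpha_0),\dots,r(\alpha_n)\}\subset O$. We have $\Hb^q(\Gamma_S;E)=0$ for $q\ge1$ by Lemma~\ref{lem:stab}, and $E^{\Gamma_S}=E^\Gamma$ by the choice of $O$. This proves the first assertion, and the second follows from Section~\ref{sec:labeled}.
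\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:full}.

\end{document}
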